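\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers

\theoremstyle{plain}
\newtheorem{blank}{}[section]
\newtheorem{proposition}[blank]{Proposition}
\newtheorem{corollary}[blank]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaprime}{Theorem A$'$}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{dblank}[blank]{}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\td}{td}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\e}{\epsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
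\newcommand{\rbar}{\overline\R}
\newcommand{\rr}{\mathfrak R}
\newcommand{\Dsig}{\mathrm D_{\Sigma}}
\newcommand{\ns}[1]{{}^{*}#1}

\begin{document}

\title[Sharp covering bounds and tameness]
{Sharp covering bounds and tameness in expansions of the real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An expansion of the real field does not define the natural numbers if and only if every nonempty set definable in its open core has local covering numbers, at large ratio $\rho$ of scales, at most $\rho^{d+1/\log^{(k)}\rho}$, where $d$ is the topological dimension of the set and $\log^{(k)}$ is some iterate of the logarithm. The bound is optimal: no single $k$ suffices, even for countable compact subsets of the line in one fixed structure.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of sets definable in expansions of the real field $\rbar:=(\R,+,\cdot,(r)_{r\in\R})$.
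So long as $\N$ is not definable, the covering numbers of a closed definable set are known to grow with the exponent that its topology predicts, up to an error that tends to zero.
We determine that error.
Roughly, it is always at most the reciprocal of an iterated logarithm, and arbitrarily many iterations can be needed.

\subsection*{Some global conventions}
Throughout, $\rr$ is an expansion of $\rbar$, and ``definable'' refers to $\rr$ unless another structure is named.
The \textbf{open core} $\rr^\circ$ is the structure on $\R$ generated by the open definable sets of all arities.
A set is $\Dsig$ if it is a coordinate projection of a closed definable set; such sets are definable in $\rr^\circ$.
We put $\I=[0,1]$ and use the sup norm on $\R^n$, with closed balls $\bar B(x,R)$.
Logarithms are to base $2$.
The $k$-th iterates of $\log$ and of $t\mapsto2^t$ are written $\log^{(k)}$ and $\exp^{(k)}$, and $\log^*t$ is the least $k$ with $\log^{(k)}t\leq1$.

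Let $\emptyset\neq E\subseteq\R^n$.
We write $\ind E$ for its topological (small inductive) dimension, and $\dim E$ for the largest $d$ such that some coordinate projection of $E$ to $\R^d$ has interior.
A set is \textbf{$r$-separated} if its distinct points are at distance at least $r$, and $\net_rE$ is the supremum of the cardinalities of the $r$-separated subsets of $E$.
For $\rho\geq1$ put
\[
\nu(E,\rho)=\sup\set{\net_r\bigl(E\cap\bar B(x,\rho r)\bigr):x\in\R^n,\ r>0}.
\]
If $E\subseteq\I^n$, then $\net_{1/\rho}E\leq\nu(E,\rho)$.
The \textbf{Assouad dimension} $\Dim E$ is the infimum of all $\alpha$ such that $\rho^{-\alpha}\nu(E,\rho)$ is bounded.
It is unchanged by taking closures.

Here is the present state of knowledge.

\begin{blank}\label{known}
Suppose that $\rr$ does not define $\N$.
Then $\ind=\dim=\Dim$ on all $\Dsig$ sets \textup{(Hieronymi and Miller~\cite[Theorem~A]{HM})}, and indeed on all sets definable in $\rr^\circ$ \textup{(Hieronymi and Walsberg~\cite[Theorem~C]{HW})}.
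\end{blank}

Thus $\nu(E,\rho)\leq\rho^{\ind E+o(1)}$ for such $E$, with no rate for the $o(1)$.
Our main result supplies one.

\begin{thma}
Suppose that $\rr$ does not define $\N$, and let $E\neq\emptyset$ be definable in $\rr^\circ$.
Then there exists $k\in\N$ such that, for all sufficiently large $\rho$,
\[
\nu(E,\rho)\leq\rho^{\,\ind E+1/\log^{(k)}\rho}.
\]
\end{thma}

The converse holds, because $\Dim(\{0\}\cup\set{1/j:0\neq j\in\N})=1$.
For $\Dsig$ sets we prove the bound uniformly in families (Theorem~C in Section~\ref{S:upper}), and without using the preprint~\cite{HW}.
That preprint serves only to pass from closed sets to the rest of $\rr^\circ$.

The case of closed sets can be read as a test for defining $\N$:

\begin{thmaprime}
If $E\neq\emptyset$ is closed, and for each $k$ there are arbitrarily large $\rho$ with $\nu(E,\rho)>\rho^{\,\ind E+1/\log^{(k)}\rho}$, then $(\rbar,E)$ defines $\N$.
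\end{thmaprime}

For example, let $(a_i)$ be an increasing sequence of positive integers such that $a_{i+1}-a_i\to\infty$ and $a_i\leq i\log^*i$ for large $i$.
The set of all sums $\sum_ie_i2^{-a_i}$ with $e_i\in\{0,1\}$ is compact and has $\ind=\dim=\Dim=0$, so it satisfies the conclusion of~\ref{known}.
Yet Theorem~A$'$ applies to it (take $\rho=2^{a_i}$).

The familiar example $(\rbar,2^{\Z})$ might suggest that a much better bound holds, perhaps $\rho^{\ind E}$ times a power of $\log\rho$.
In fact Theorem~A is optimal.

\begin{thmb}
There is an expansion of $\rbar$ with the following properties.
\begin{enumerate}
\item
Every definable subset of $\R$ has interior or has countable closure.
In particular, $\N$ is not definable.
\item
For every $k$ there is a countable compact definable $E\subseteq\I$ such that
$\net_rE\geq r^{-1/\log^{(k)}(1/r)}$ for all sufficiently small $r>0$.
\end{enumerate}
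\end{thmb}

The sets $E\times\I^d$ then show that Theorem~A is optimal in every dimension $d$.
Together the two theorems identify all valid error terms.

\begin{corollary}\label{errors}
For $\e\colon[1,\infty)\to[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item
Whenever $\rr$ does not define $\N$ and $E\neq\emptyset$ is definable in $\rr^\circ$, we have $\nu(E,\rho)\leq\rho^{\,\ind E+\e(\rho)}$ for all large $\rho$.
\item
The same holds just for countable compact $E\subseteq\R$.
\item
For every $k$, we have $\e(\rho)\geq1/\log^{(k)}\rho$ for all large $\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(3) follows from Theorem~B, and (3)$\Rightarrow$(1) from Theorem~A.
\end{proof}

In particular, the one error term $1/\log^*\rho$ works for all of these structures and sets.

We can also say how large the constants implicit in~\ref{known} can be.
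For $\e>0$ put $C(E,\e)=\sup_{\rho\geq1}\rho^{-\ind E-\e}\nu(E,\rho)$.

\begin{corollary}
If $\rr$ does not define $\N$ and $E\neq\emptyset$ is definable in $\rr^\circ$, then there exists $k$ such that $C(E,\e)\leq\exp^{(k)}(1/\e)$ for all small $\e>0$.
No $k$ works for all $E$.
\end{corollary}

\begin{proof}
Take $k$ as in Theorem~A and $\e$ small.
The values $\rho\geq\exp^{(k)}(1/\e)$ contribute at most $1$ to the supremum.
For the others, $\nu(E,\rho)\leq(3\rho)^n\leq\exp^{(k+1)}(1/\e)$.
Conversely, let $E$ be given by Theorem~B for some $k\geq2$, and put $\rho=\exp^{(k)}(1/(2\e))$.
Then $C(E,\e)\geq\rho^\e\geq\exp^{(k-1)}(1/\e)$ for small $\e$.
\end{proof}

Several debts to earlier work should be recorded.
(i)~The link between covering numbers and the definability of $\N$ goes back to Fornasiero, Hieronymi and Miller~\cite{FHM}.
Their argument, like that of~\cite{HM}, amplifies dimension through linear images of cartesian powers, whose arity grows as the dimension decreases.
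We use only the sums $A-tA$ and let $t$ vary.
The uniformity in $t$ that we need comes from~\cite{HM}; see~\ref{HMuniform}.
(ii)~The repeated doubling of overlaps in Section~\ref{S:prelude} is familiar for self-similar sets; see Fraser, Henderson, Olson and Robinson~\cite{FHOR}.
In place of self-similarity we use recurrence in trees, a theme of Furstenberg and Weiss~\cite{FW}, and we quantify it by adapting the counting of signatures in Pach, Solymosi and Tardos~\cite[Lemma~3]{PST}.
(iii)~Counting cubes through coordinate slices is in the spirit of Vitushkin's variations; see Yomdin and Comte~\cite{YC}.
(iv)~Part~(1) of Theorem~B rests on a criterion of Friedman and Miller~\cite{FM}.

The paper is arranged as follows.
Section~\ref{S:prelims} collects what we need from definability theory.
Section~\ref{S:prelude} contains a combinatorial estimate for subsets of the line, which is the source of the iterated logarithms.
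We prove Theorem~A in Section~\ref{S:upper} and Theorem~B in Section~\ref{S:lower}.
Section~\ref{S:conc} has some remarks and questions.

\section{Preliminaries}\label{S:prelims}

For $X\subseteq\R^m\times\R^n$ and $u\in\R^m$, put $X_u=\set{x:(u,x)\in X}$.
Numbered references to~\cite{HM} are to its preprint version of October 2015.

The $\Dsig$ sets include the constructible definable sets, and are closed under finite unions, finite intersections, products and projections~\cite[2.9]{HM}.
Hence a set described from $\Dsig$ sets and semialgebraic conditions by conjunctions and existential quantifiers is $\Dsig$.

\begin{blank}\label{exhaust}
If $E\subseteq\R^m\times\R^n$ is $\Dsig$, then there is a closed definable $X\subseteq\R^{m+1}\times\R^n$ such that each $E_u$ is the union of the sets $X_{u,s}$, and these increase with $s\in\R$.
\end{blank}

\begin{proof}
Write $E$ as the projection of a closed definable $F\subseteq\R^{m+n}\times\R^p$, and put
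$X=\set{(u,s,x):\exists w\ (\abs w\leq s\text{ and }(u,x,w)\in F)}$.
\end{proof}

The nondefinability of $\N$ enters the proof of Theorem~C only through the following result.

\begin{blank}[{\cite[Proposition~2.14, (1)$\Rightarrow$(3)]{HM}}]\label{HMuniform}
Suppose that $\rr$ does not define $\N$ and $X\subseteq\R^m\times\R$ is $\Dsig$.
Then $\I$ can be divided into finitely many nondegenerate closed intervals so that, for each $u$, one of them is disjoint from $X_u\setminus\Int X_u$.
\end{blank}

We use it in this form.

\begin{blank}\label{uniform}
Suppose that $\rr$ does not define $\N$ and $Y\subseteq\R^m\times\R$ is $\Dsig$.
Then there exists $\e>0$ such that, for each $u$, some closed subinterval of $\I$ of length $\e$ is contained in $Y_u$ or is disjoint from $Y_u$.
\end{blank}

\begin{proof}
Take $X$ for $Y$ as in~\ref{exhaust}, and apply~\ref{HMuniform} to $X$.
Since $X_{u,s}$ is closed, one of the finitely many intervals obtained is contained in it or is disjoint from it.
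Fix $u$.
If the first alternative occurs for some $s$, then that interval lies in $Y_u$.
If not, then a single interval misses $X_{u,s}$ for arbitrarily large $s$, and so misses $Y_u$.
Let $\e$ be the least length of the intervals.
\end{proof}

For $E\subseteq\R$, let $(\rbar,E)^\#$ be the expansion of $\rbar$ by all subsets of all cartesian powers of $E$.

\begin{blank}[{\cite{FM}; see~\cite[1.11]{FKMS}}]\label{sparse}
Let $E\subseteq\R$ be such that $f(E^n)$ is nowhere dense for every $n$ and every semialgebraic $f\colon\R^n\to\R$.
Then every subset of $\R$ that is definable in $(\rbar,E)^\#$ and has no interior is contained in $\Cl f(E^n)$ for some such $f$.
\end{blank}

\section{Prelude to the proof of Theorem~A}\label{S:prelude}

No definability is involved in this section.
Call $A\subseteq\R$ \textbf{$N$-free} if there do not exist $t\in\R$, $s>0$ and $y_0,\dots,y_N\in A-tA$ such that
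\[
\abs{y_j-y_0-js}\leq s/2\qquad(0\leq j\leq N).
\]
Here $A-tA=\set{x-tx':x,x'\in A}$.
An $N$-free set is $N'$-free for all $N'\geq N$.

\begin{proposition}\label{free}
For each $m\in\N$ there exist $c,r_0>0$ such that
\[
\net_rA\leq r^{-c/\log^{(m+1)}(1/r)}
\]
for all $2^m$-free $A\subseteq\I$ and all $r\in(0,r_0)$.
\end{proposition}

Fix $m$ and put $\theta=2^{-m-1}$.
For a binary word $w$ of length $\ell$, let $[w]\subseteq\I$ be the corresponding closed dyadic interval of length $2^{-\ell}$.
For a pair $P=(w,w')$ of words of equal length, let $[P]$ be the square $[w]\times[w']$.
Given $q,q'\in\R^2$ with $q_2\neq q_2'$, let $\pi_{q,q'}$ be the unique map of the form $x\mapsto x_1-tx_2$ that takes the same value at $q$ and $q'$.

\begin{dblank}\label{pattern}
Let $0\leq i\leq m$, $N=2^i$ and $W\subseteq\{0,1\}^\ell$.
An \textbf{$i$-pattern} in $W$ is a tuple $(P_0,\dots,P_N;Q,Q')$ of elements of $W^2$ for which there exists $s>0$ with the following property.
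For all $q\in[Q]$ and $q'\in[Q']$, we have $q_2\neq q'_2$, and $\pi=\pi_{q,q'}$ satisfies
\[
\abs{\pi(p)-\pi(p')-js}\leq N\theta s\qquad(0\leq j\leq N,\ p\in[P_j],\ p'\in[P_0]).
\]
We call $s$ a \textbf{step} of the pattern.
The \textbf{support} of the pattern is the set of words that occur in it.
Let $M_i(\ell)$ be the largest cardinality of a subset of $\{0,1\}^\ell$ that contains no $i$-pattern.
\end{dblank}

A single word supports no pattern, so $M_i(\ell)\geq1$.
Extending the words of a pattern to a common greater length only shrinks the squares, so the result is again a pattern.
Hence
\begin{equation}\label{prefix}
M_i(L)\leq2^{L-L'}M_i(L')\qquad(L'\leq L).
\end{equation}

\begin{blank}\label{base}
$M_0(\ell)\leq3/\theta$ for all $\ell$.
\end{blank}

\begin{proof}
Put $\delta=2^{-\ell}$.
If $\card W>3/\theta$, then there are $w,w'\in W$ such that $[w']=[w]+s$ with $s\geq3\delta/\theta\geq6\delta$.
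Put $P_0=Q=(w,w)$, $P_1=(w',w)$ and $Q'=(w',w')$.
If $q\in[Q]$ and $q'\in[Q']$, then both coordinates of $q'-q$ are within $\delta$ of $s$, so the coefficient $t$ of $\pi_{q,q'}$ lies in $(0,2]$.
The errors in~\ref{pattern} are therefore at most $\delta+2\delta\leq\theta s$.
\end{proof}

The next statement is the key point.
If a pattern recurs, at one common smaller scale, inside each of its own intervals, then two of the small progressions can be placed end to end.

\begin{blank}\label{double}
Let $i<m$ and let $U$ be the support of an $i$-pattern.
Let $u$ be a word, and let $v_w$ \textup($w\in U$\textup) be words of a common length.
Then $\set{uwv_ww':w,w'\in U}$ contains an $(i+1)$-pattern.
\end{blank}

\begin{proof}
Let the pattern be $(P_0,\dots,P_N;Q,Q')$, with step $s$.
For $R=(w_1,w_2)$ and $P=(w_1',w_2')$ in $U^2$, put
\[
R*P=(uw_1v_{w_1}w_1',\ uw_2v_{w_2}w_2').
\]
By a homothety we mean a map $x\mapsto\gamma x+a$ with ratio $\gamma>0$.
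There is a homothety $g$ of $\R^2$ such that $[R*P]\subseteq g([R])$ for all $R$ and $P$.
There are also homotheties $g_R$, all of the same ratio $\gamma$, such that $[R*P]=g_R([P])$ for all $P$.
We show that
\[
(Q*P_0,\dots,Q*P_N,\ Q'*P_1,\dots,Q'*P_N;\ Q*P_N,\ Q'*P_0)
\]
is an $(i+1)$-pattern with step $\gamma s$.

Let $q\in[Q*P_N]$ and $q'\in[Q'*P_0]$.
Then $g^{-1}q\in[Q]$ and $g^{-1}q'\in[Q']$.
Hence $q_2\neq q_2'$, and $\pi:=\pi_{q,q'}=\pi_{g^{-1}q,g^{-1}q'}$ satisfies the inequalities of the original pattern.
Applying $g_R$ gives
\begin{equation}\label{copy}
\abs{\pi(p)-\pi(p')-j\gamma s}\leq N\theta\gamma s\qquad(p\in[R*P_j],\ p'\in[R*P_0]).
\end{equation}
With $R=Q$, this handles the first $N+1$ squares.
Now let $p\in[Q'*P_j]$ and $p'\in[Q*P_0]$.
Since $\pi(q)=\pi(q')$,
\[
\pi(p)-\pi(p')=\bigl(\pi(p)-\pi(q')\bigr)+\bigl(\pi(q)-\pi(p')\bigr).
\]
By~\eqref{copy} for $R=Q'$ and for $R=Q$, this is within $2N\theta\gamma s$ of $(j+N)\gamma s$.
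\end{proof}

\begin{blank}\label{recursion}
Let $i<m$, let $\ell,n\geq1$, and put $\kappa=2^{2\ell(2^m+3)}$.
Then
\[
M_{i+1}(n\ell)\leq(n+1)^\kappa M_i(\ell)^n.
\]
\end{blank}

\begin{proof}
Put $M=M_i(\ell)$ and regard $\Gamma=\{0,1\}^\ell$ as an alphabet.
Let $\mathcal U$ be the collection of supports of $i$-patterns in $\Gamma$.
A pattern consists of $2^i+3$ pairs of letters, so $\card\mathcal U\leq\kappa$.
Every $B\subseteq\Gamma$ includes at least $\card B-M$ members of $\mathcal U$: as long as more than $M$ letters remain, find a member among them and delete one of its letters.

For $W\subseteq\Gamma^n$ and $a\in\Gamma$, put $W_a=\set{w:aw\in W}$.
We define a set $\Sig W\subseteq(\mathcal U\cup\{\diamond\})^n$ of \textbf{signatures} by recursion on $n\geq 0$.
For $n=0$, the empty sequence is in $\Sig W$ exactly when $W\neq\emptyset$.
For $n>0$ and $f$ of length $n-1$, put $B(f)=\set{a\in\Gamma:f\in\Sig W_a}$, and declare
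\[
(\diamond,f)\in\Sig W\iff B(f)\neq\emptyset,\qquad
(U,f)\in\Sig W\iff U\subseteq B(f).
\]
Give a signature the weight $M^e$, where $e$ is the number of its entries equal to $\diamond$.

We claim that $\Sig W$ has total weight at least $\card W$.
This is clear for $n=0$.
If $n>0$ and $B(f)\neq\emptyset$, then the signatures of $W$ with tail $f$ have total weight at least $M+(\card B(f)-M)=\card B(f)$ times the weight of $f$.
Summing over $f$, the total weight of $\Sig W$ is at least the sum of the total weights of the $\Sig W_a$.
The claim follows by induction.

Suppose that some signature of $W$ has the same $U\in\mathcal U$ in places $\alpha<\beta$.
Unwinding the recursion, we find $u\in\Gamma^{\alpha-1}$ and words $v_w\in\Gamma^{\beta-\alpha-1}$ such that, for all $w,w'\in U$, the word $uwv_ww'$ is a prefix of a word of $W$.
By~\ref{double}, $W$ contains an $(i+1)$-pattern.
So if $W$ contains no such pattern, then each $U\in\mathcal U$ occupies at most one place in any signature of $W$.
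There are then at most $(n+1)^\kappa$ signatures, each of weight at most $M^n$.
\end{proof}

\begin{proof}[Proof of~\ref{free}]
Put $h_i(L)=L^{-1}\log M_i(L)$.
We show by induction on $i\leq m$ that $h_i(L)=O(1/\log^{(i)}L)$ as $L\to\infty$, with constants depending only on $m$.
For $i=0$ this is~\ref{base}.
Given $i<m$ and large $L$, put
\[
\ell=\Bigl\lfloor\frac{\log L}{4(2^m+3)}\Bigr\rfloor,\qquad n=\lfloor L/\ell\rfloor.
\]
Then $\kappa\leq\sqrt L$ in~\ref{recursion}.
Together with~\eqref{prefix}, this gives
\[
h_{i+1}(L)\leq h_i(\ell)+\frac{\ell+\sqrt L\log(L+1)}{L}=O\bigl(1/\log^{(i+1)}L\bigr).
\]

Now let $A\subseteq\I$ be $2^m$-free and $L=\lceil\log(1/r)\rceil+1$.
Let $W$ be the set of words $w$ of length $L$ such that $[w]$ meets $A$.
Then $\net_rA\leq\card W$.
If $W$ contained an $m$-pattern, we could choose points $p_j,q,q'\in A^2$ in its squares.
As $2^m\theta=1/2$, the numbers $y_j=\pi_{q,q'}(p_j)$ would show that $A$ is not $2^m$-free.
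Hence $\log\net_rA\leq Lh_m(L)=O(L/\log^{(m)}L)$, as required.
\end{proof}

\section{Local minima, grids, and the proof of Theorem~A}\label{S:upper}

Assume in this section that $\rr$ does not define $\N$.
Theorem~A will follow from a version for families, which also sharpens~\cite[Theorem~B]{HM}.

\begin{thmc}
Let $E\subseteq\R^m\times\R^n$ be $\Dsig$.
Then there exist $k$ and $\rho_0$ such that
\[
\nu(E_u,\rho)\leq\rho^{\,\dim E_u+1/\log^{(k)}\rho}
\]
whenever $E_u\neq\emptyset$ and $\rho\geq\rho_0$.
\end{thmc}

For $C\subseteq\R^n$ and $\lambda\in\R^n$, let $\Min(C,\lambda)$ be the set of strict local minimum points of $x\mapsto\lambda\cdot x$ on $C$.
That is, $x\in\Min(C,\lambda)$ if $x\in C$ and $\lambda\cdot y>\lambda\cdot x$ for all $y\in C\setminus\{x\}$ sufficiently near $x$.
We do not claim that these sets form a $\Dsig$ family when $C$ ranges over one.
Instead we enclose their finite subsets in members of a $\Dsig$ family that have very small measure.

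\begin{blank}\label{minima}
Let $X\subseteq\R^m\times\I^n$ be closed and definable.
Then there exists $N$ such that, for all $u$ and $\lambda$, each of the $n$ coordinate projections of $\Min(X_u,\lambda)$ to $\R$ is $N$-free.
\end{blank}

\begin{proof}
It suffices to treat one coordinate, say the first.
For $0<\alpha<\beta$, let $Z_{u,\lambda,\alpha,\beta}$ be the set of $x\in X_u$ such that
\[
\lambda\cdot y>\lambda\cdot x\quad\text{for all $y\in X_u$ with }\alpha\leq\abs{y-x}\leq\beta.
\]
Since $X$ is closed and $y$ ranges over the compact set $\I^n$, the failure of this requirement is a closed condition on $(u,\lambda,\alpha,\beta,x)$.
So $Z$ is constructible and definable, hence $\Dsig$.

No two points of $Z_{u,\lambda,\alpha,\beta}$ have their distance in $[\alpha,\beta]$, since each would give a larger value than the other.
Dividing $\I^n$ into cubes of side at most $\beta$, we see that $Z_{u,\lambda,\alpha,\beta}$ is covered by $\lceil1/\beta\rceil^n$ sets of diameter at most $\alpha$.
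For $t,a\in\R$ and $b>0$, put
\[
Y_{u,\lambda,\alpha,\beta,t,a,b}=\set{(x_1-tx_1'-a)/b:x,x'\in Z_{u,\lambda,\alpha,\beta}}.
\]
Then $Y$ is $\Dsig$, and the displayed fiber has Lebesgue measure at most
\begin{equation}\label{measure}
\lceil1/\beta\rceil^{2n}(1+\abs t)\,\alpha/b.
\end{equation}
Take $\e$ for $Y$ as in~\ref{uniform}, and let $N\geq2/\e$.

Suppose that $t,s,y_0,\dots,y_N$ show that the first projection of $\Min(X_u,\lambda)$ is not $N$-free.
The $y_j$ arise from finitely many strict local minimum points.
So there exists $\beta>0$ such that all of these points lie in $Z_{u,\lambda,\alpha,\beta}$ for every $\alpha\in(0,\beta)$.
Put $a=y_0$ and $b=Ns$.
For each such $\alpha$, the fiber $Y_{u,\lambda,\alpha,\beta,t,a,b}$ has a point within $1/(2N)$ of $j/N$ for $j=0,\dots,N$.
Thus it meets every closed subinterval of $\I$ of length $\e$.
If $\alpha$ is small, then by~\eqref{measure} it contains no such interval.
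This contradicts the choice of $\e$.
\end{proof}

\subsection*{Proof of Theorem~C}
Take $X$ for $E$ as in~\ref{exhaust}.
The sets
\begin{equation}\label{family}
\set{y\in\I^n:a+by\in X_{u,s}\text{ and }z_i\leq y_i\leq z_i'\text{ for }i=1,\dots,n},
\end{equation}
with parameters $u\in\R^m$, $s,b\in\R$ and $a,z,z'\in\R^n$, are the fibers of one closed definable set.
Apply~\ref{minima} to it.
We may take $N=2^p$ for some $p$.
Let $c$ and $r_0$ be given by~\ref{free} for $2^p$-free sets.

Fix $u$ with $E_u\neq\emptyset$ and put $d=\dim E_u$.
Let $F$ be an $r$-separated subset of $E_u\cap\bar B(x,\rho r)$, where $\delta:=1/(4\rho)<r_0$.
As $F$ is finite, it lies in some $X_{u,s}$.
Choose $a$ and $b>0$ so that $y\mapsto a+by$ maps $\I^n$ onto $\bar B(x,\rho r)$, and put
\[
C=\set{y\in\I^n:a+by\in X_{u,s}}.
\]
Then $C$ is compact, no coordinate projection of $C$ to $\R^{d+1}$ has interior, and $C$ has a $2\delta$-separated subset of cardinality $\card F$.
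So for any grid of closed cubes of side $\delta$, at least $\card F$ cubes meet $C$.
We bound the number of such cubes for a well-chosen grid.

Consider the grid with vertex set $\omega+\delta\Z^n$, where $\omega\in\R^n$.
A \textbf{flat} of codimension $j$ is an affine subspace obtained by fixing $j$ coordinates $y_i$ at values in $\omega_i+\delta\Z$.
The projections of $C$ to $\R^{d+1}$ are nowhere dense, so the set of $\omega$ for which some flat of codimension $d+1$ meets $C$ is meager.
Choose $\omega$ outside this set.
Then every flat that meets $C$ has codimension at most $d$, and there are at most $2^n(1/\delta+1)^d$ such flats.

For compact $K\neq\emptyset$, the function $\lambda\mapsto\min_{y\in K}\lambda\cdot y$ is concave, hence differentiable almost everywhere.
At a point of differentiability every minimizer equals the gradient, so the minimizer is unique.
We may therefore choose $\lambda$ such that, for each cube $Q$ of the grid that meets $C$, the function $y\mapsto\lambda\cdot y$ has a unique minimizer $y_Q$ on $C\cap Q$.
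The point $y_Q$ lies in the relative interior of a face of $Q$ (possibly a vertex, or $Q$ itself).
If $H$ is the flat spanned by this face, then $y_Q\in\Min(C\cap H,\lambda)$.

It remains to count the cubes that meet $\Min(C\cap H,\lambda)$ for a given flat $H$.
The set $C\cap H$ has the form~\eqref{family}, so $\Min(C\cap H,\lambda)$ lies in a product of $n$ subsets of $\I$ that are $2^p$-free.
A set $A\subseteq\I$ meets at most $3\net_\delta A$ closed intervals of a grid of mesh $\delta$.
By~\ref{free},
\[
\card F\leq2^n(4\rho+1)^d\cdot3^n(4\rho)^{nc/\log^{(p+1)}(4\rho)}.
\]
The right side is at most $\rho^{\,d+1/\log^{(p+2)}\rho}$ once $\rho$ exceeds a bound that depends only on $n$, $p$ and $c$.
Take $k=p+2$. \qed

\subsection*{Proof of Theorem~A}
If $E$ is $\Dsig$, apply Theorem~C with $m=0$, and recall from~\ref{known} that $\dim E=\ind E$.
In general, $\Cl E$ is closed and definable, and $\nu(E,\rho)\leq\nu(\Cl E,\rho)$.
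By~\ref{known}, $\ind\Cl E=\Dim\Cl E=\Dim E=\ind E$.
So the bound for $\Cl E$ gives the bound for $E$. \qed

\section{Independent digits and the proof of Theorem~B}\label{S:lower}

We build finite sets in stages.
The elements of each stage are expansions in a very small base, with digits taken from the previous stage.
This makes the sets exponentially larger at little cost in density.
The digits are chosen to satisfy no simple algebraic relation.
As a result, the leading term of a polynomial in the new elements is governed by boundedly many digits.

\subsection*{The construction}
Call $\Sigma\subseteq\R$ \textbf{$j$-independent} if $P(\sigma_1,\dots,\sigma_p)\neq0$ whenever $1\leq p\leq j$, the $\sigma_i\in\Sigma$ are distinct, and $P\in\Z[X_1,\dots,X_p]$ is nonzero, with degree at most $j$ and coefficients in $[-j,j]$.
Put $c_j=1+j^2(2j+1)^{(j+1)^j}$.

\begin{blank}\label{greedy}
Let $\Sigma$ be $j$-independent with $\card\Sigma\leq M$, where $j,M\geq1$.
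Then all but at most $c_jM^j$ reals $\sigma$ are such that $\sigma\notin\Sigma$ and $\Sigma\cup\{\sigma\}$ is $j$-independent.
\end{blank}

\begin{proof}
An excluded $\sigma\notin\Sigma$ is a root of some $P(\sigma_1,\dots,\sigma_{p-1},X)$, with $P$ as above and distinct $\sigma_i\in\Sigma$.
This polynomial in $X$ is nonzero because $\Sigma$ is $j$-independent.
Now count the choices of $p$, $P$, the $\sigma_i$ and the root.
\end{proof}

Put $n_1=25$, $n_{j+1}=\lfloor2^{\sqrt{n_j}}\rfloor$ and $B_j=n_j^{j+1}$.
The sequence $(n_j)$ is strictly increasing, and $n_{j+2}\geq2^{n_j}$ for large $j$.
Hence $n_j$ eventually exceeds $\exp^{(p)}(j)$ for every fixed $p$.
Since $\log n_j\leq\sqrt{n_{j-1}}$, we can fix $j_0\geq3$ such that, for all $j\geq j_0$,
\begin{equation}\label{large}
c_j<n_j,\qquad 2j\leq n_{j-1},\qquad c_j(jB_j)^j<2^{n_{j-1}/2}.
\end{equation}

For $j\geq j_0$ we define integers $\ell_j\geq n_j$ and $\lambda_{j,h}$ ($1\leq h\leq j$), and sets $A_j^h\subseteq\I\cap2^{-\ell_j}\Z$ ($0\leq h\leq j$), such that
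\[
A_j^0=\{1\},\qquad\card A_j^h\geq2^{\lambda_{j,h}}\ \ (h\geq1),\qquad n_j=\lambda_{j,1}\leq\dots\leq\lambda_{j,j}.
\]
We call $j$ the \textbf{stage} and $h$ the \textbf{depth}.
For $j=j_0$ and $h\geq1$, put $\ell_j=\lambda_{j,h}=n_j$ and $A_j^h=\I\cap2^{-\ell_j}\Z$.

Let $j>j_0$.
Put
\[
T_j=2^{-j\ell_{j-1}},\qquad\ell_j=(jB_j+1)\ell_{j-1},\qquad\mu_{j,h}=\lfloor\lambda_{j-1,h}/(2j)\rfloor\quad(1\leq h<j).
\]
By~\eqref{large}, $\mu_{j,h}\geq1$.
Choose pairwise disjoint sets
\[
\Sigma_{j,b}^h\subseteq T_j^{\,b}A_{j-1}^h\qquad(0\leq h<j,\ 1\leq b\leq B_j)
\]
such that:
\begin{itemize}
\item their union $\Sigma_j$ is $j$-independent (in particular, $0\notin\Sigma_j$);
\item exactly $n_j$ of the sets $\Sigma_{j,b}^0$ are nonempty;
\item $\card\Sigma_{j,b}^h=2^{\mu_{j,h}}$ for all $h\geq1$ and all $b$.
\end{itemize}
To see that this is possible, choose the elements one at a time by~\ref{greedy}, in order of increasing $h$.
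For $h=0$, at most $c_jn_j^j<B_j$ of the $B_j$ powers of $T_j$ are excluded at any point.
For $h\geq1$, at most $jB_j2^{\mu_{j,h}}$ elements have been chosen so far.
So by~\eqref{large} the number of excluded reals is at most
\[
c_j(jB_j)^j\,2^{j\mu_{j,h}}<2^{n_{j-1}/2}\,2^{\lambda_{j-1,h}/2}\leq\card A_{j-1}^h.
\]

Now put
\[
A_j^{h+1}=\Bigl\{\,\sum_{b=1}^{B_j}\sigma_b:\sigma_b\in\Sigma_{j,b}^h\cup\{0\}\,\Bigr\}\qquad(0\leq h<j).
\]
This set is contained in $[0,2T_j]\cap2^{-\ell_j}\Z$.
If two of these sums first differ in their $b$-th terms, then their distance is at least
\begin{equation}\label{separation}
T_j^{\,b}2^{-\ell_{j-1}}-2T_j^{\,b+1}\geq T_j^{\,b+1}.
\end{equation}
So we may put $\lambda_{j,1}=n_j$ and $\lambda_{j,h+1}=B_j\mu_{j,h}$ for $h\geq1$.
These numbers are nondecreasing in $h$, and the stage is complete.

For $h\geq1$, put
\[
E_h=\{0\}\cup\bigcup_{j>\max(j_0,h)}A_j^h.
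\]
This is a countable compact subset of $\I\cap\Q$.
We show that $(\rbar,E_1,E_2,\dots)$ satisfies Theorem~B.

\subsection*{The sets are large}

\begin{blank}\label{growth}
If $k\in\N$ and $h=2k+3$, then $\net_rE_h\geq r^{-1/\log^{(k+1)}(1/r)}$ for all sufficiently small $r>0$.
\end{blank}

\begin{proof}
Put $\eta_{j,i}=\lambda_{j,i}/\ell_j$.
From $\mu_{j,i}\geq\lambda_{j-1,i}/(4j)$ and $\ell_j\leq2jB_j\ell_{j-1}$ we get $\eta_{j,i+1}\geq\eta_{j-1,i}/(8j^2)$.
Also $\eta_{j,1}\geq1/\ell_j$.
Hence
\begin{equation}\label{density}
\eta_{j,i}\geq(8j^2)^{1-i}/\ell_{j-i+1}\qquad(j\geq j_0+i).
\end{equation}

Write $r=2^{-L}$ with $L$ large, and take $j$ such that $\ell_{j-1}\leq L<\ell_j$.
The set $A_{j-1}^h$ is $r$-separated.
So if $L<4j\ell_{j-1}$, then
\[
\log\net_rE_h\geq\lambda_{j-1,h}\geq L\eta_{j-1,h}/(4j).
\]
If instead $L\geq4j\ell_{j-1}$, put $b=\lfloor L/(j\ell_{j-1})\rfloor-1$.
Then $L/(2j\ell_{j-1})\leq b\leq B_j$ and $T_j^{\,b+1}\geq r$.
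By~\eqref{separation}, the elements of $A_j^h$ whose terms after the $b$-th vanish form an $r$-separated set.
Hence
\[
\log\net_rE_h\geq b\mu_{j,h-1}\geq L\eta_{j-1,h-1}/(8j^2).
\]
In both cases, \eqref{density} gives
\[
\log\net_rE_h\geq\frac{L}{(8j^2)^h\,\ell_{j-h+1}}.
\]
The recursion for $\ell_i$ shows that $\log\ell_i=O(i^2\log n_i)=o(\sqrt{n_i})$.
So for large $j$ the denominator is at most $n_{j-h+2}$.
Finally, $j-1=(j-h+2)+2k$, so
\[
L\geq n_{j-1}\geq\exp^{(k)}(n_{j-h+2}).
\]
Thus $\log\net_rE_h\geq L/\log^{(k)}L$.
\end{proof}

\subsection*{The sets are tame}
Fix $H\geq1$ and put $E=E_1\cup\dots\cup E_H$.
Take a nonprincipal ultrapower, indexed by $\N$, of $\R$ and of the whole construction.
We omit the stars on $A_j^h$, $T_j$ and so on, and allow $j$ to be infinite.
Polynomials, generated rings and fields, and algebraic independence are meant in the ordinary, external sense.
We write $O(x)$ for a quantity whose absolute value is at most a standard multiple of $\abs x$.
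For nonzero $x,y\in\ns\R$, we write $x\sim y$ if $x/y-1$ is infinitesimal.

\begin{proposition}\label{leading}
For each nonzero $\xi\in\Q[\ns E]$ there exist $q\in\Q$ and $e\in\ns\Z$ such that $\xi\sim q2^e$.
\end{proposition}

\begin{proof}
Elements of standard stages are rational.
So $\xi$ is a polynomial over $\Q$ in finitely many arguments, each taken from a specified $A_j^h$ with $j$ infinite and $1\leq h\leq H$.
We prove the assertion for all nonzero expressions of this kind.
The proof is by induction on $(m_H,\dots,m_1)\in\N^H$, ordered lexicographically, where $m_h$ is the number of arguments of depth $h$.
If there are no arguments, then $\xi\in\Q$.

Otherwise let $j$ be the largest stage that occurs.
Write $\xi=P(x,z)$, where $x=(x_1,\dots,x_n)$ lists the arguments of stage $j$ and $z$ lists the others.
Put $T=T_j$ and $\ell=\ell_{j-1}$.
Let $R$ be the ring generated by $\Q$ and $\ns\I\cap2^{-\ell}\,\ns\Z$.
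It contains the entries of $z$ and all elements of stage $j-1$.
Every $\zeta\in R$ is $O(1)$, and satisfies $C2^{C\ell}\zeta\in\ns\Z$ for some standard integer $C>0$.
Since $T=2^{-j\ell}$ and $j$ is infinite,
\begin{equation}\label{height}
T/\zeta\text{ is infinitesimal for every nonzero }\zeta\in R.
\end{equation}

Each $x_i$ is the sum of an internal set $S_i\subseteq\Sigma_j$.
Put $S=S_1\cup\dots\cup S_n$.
Each $\sigma\in S$ belongs to exactly one $\Sigma_{j,b}^{h-1}$, and here $h$ is the depth of one of the $x_i$.
Write $b(\sigma)=b$ and $\sigma=T^{b}a(\sigma)$, so that $a(\sigma)\in A_{j-1}^{h-1}$.
For each $b$, at most $n$ elements $\sigma\in S$ have $b(\sigma)=b$.
As $j$ is infinite, $S$ is algebraically independent over $\Q$.

\subsubsection*{Step 1: Removing the dependence on $z$}
Choose a finite $S'\subseteq S$ that minimizes the transcendence degree $\td(z/S')$ of $\Q(z,S')$ over $\Q(S')$.
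For finite $S''\subseteq S\setminus S'$, computing $\td(z,S''/S')$ in two ways gives
\[
\td(z/S')+\td(S''/z,S')=\card S''+\td(z/S',S'').
\]
By minimality, $\td(S''/z,S')=\card S''$.
So $S\setminus S'$ is algebraically independent over $\Q(z,S')$.

\subsubsection*{Step 2: A linear change of variables}
For $\sigma\in S$, let $v_\sigma\in\{0,1\}^n$ have $i$-th entry $1$ exactly when $\sigma\in S_i$.
Then $x=\sum_{\sigma\in S}\sigma v_\sigma$.
List $S\setminus S'$ internally so that $b(\sigma)$ is nondecreasing.
Let $\sigma_1,\dots,\sigma_p$ be the elements whose vectors are not in the span of the vectors of earlier elements; note that $p\leq n$.
Put $b_\alpha=b(\sigma_\alpha)$.
For $\sigma\in S\setminus S'$, write
\[
v_\sigma=\sum_{\alpha=1}^pt_\alpha(\sigma)v_{\sigma_\alpha}.
\]
The coefficients $t_\alpha(\sigma)$ range over a finite set of rationals, and $t_\alpha(\sigma)=0$ if $b(\sigma)<b_\alpha$.
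Also $t_\alpha(\sigma_\beta)$ is $1$ if $\alpha=\beta$ and $0$ otherwise.
Put
\[
s_\alpha=\sum_{\sigma\in S\setminus S'}t_\alpha(\sigma)\sigma,\qquad
y_\alpha=\sum_{\substack{\sigma\in S\setminus S'\\ b(\sigma)=b_\alpha}}t_\alpha(\sigma)\sigma.
\]
The second sum has at most $n$ terms.
Thus
\begin{equation}\label{initial}
y_\alpha\in T^{b_\alpha}R,\qquad s_\alpha=y_\alpha+O(T^{b_\alpha+1}).
\end{equation}
The $y_\alpha$ are linearly independent rational linear forms in elements of $S\setminus S'$.
By Step~1, they are algebraically independent over $\Q(z,S')$.

\subsubsection*{Step 3: The leading term}
We have $x=\sum_{\sigma\in S'}\sigma v_\sigma+\sum_\alpha s_\alpha v_{\sigma_\alpha}$.
So $\xi=G(S',s)$ for some polynomial $G(U,V)$ over $\Q[z]$, in variables $U_\sigma$ ($\sigma\in S'$) and $V_1,\dots,V_p$.
Give $U_\sigma$ the weight $b(\sigma)$ and $V_\alpha$ the weight $b_\alpha$.
Split $G$ into its finitely many weighted homogeneous parts $G_e$, where $e\in\ns\N$.
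Since $\xi\neq0$, some $G_e(S',V)$ is a nonzero polynomial in $V$.
Take the least such $e$.

By Step~2, $G_e(S',y)\neq0$.
By homogeneity, $G_e(S',y)=T^e\zeta$, where $\zeta\in R$ is a polynomial over $\Q$ in $z$ and finitely many of the $a(\sigma)$.
The parts of weight less than $e$ contribute nothing to $\xi$, and those of greater weight contribute $O(T^{e+1})$.
So by~\eqref{initial} and~\eqref{height},
\[
\xi=T^e\bigl(\zeta+O(T)\bigr)\sim T^e\zeta.
\]

Let $h$ be the greatest depth among the $x_i$.
In passing from $\xi$ to $\zeta$ we have removed all of the $x_i$.
The new arguments $a(\sigma)$ have infinite stage $j-1$ and depth less than $h$; those of depth $0$ equal $1$ and can be dropped.
Thus $m_h$ has decreased, and $m_{h+1},\dots,m_H$ have not increased.
The inductive assumption applies to $\zeta$, and $T^e\in2^{\ns\Z}$.
\end{proof}

\begin{blank}\label{countable}
$\Cl f(E^n)$ is countable for every semialgebraic $f\colon\R^n\to\R$.
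\end{blank}

\begin{proof}
Put $F_0=\Q(\ns E)$.
By~\ref{leading}, every nonzero element of $F_0$ is $\sim q2^e$ for some $q\in\Q$ and $e\in\ns\Z$.
Hence every element of $F_0$ that is $O(1)$ has rational standard part.

Let $f$ be defined over the real parameters $t_1,\dots,t_p$, and let $F$ be the relative algebraic closure of $F_0(t_1,\dots,t_p)$ in $\ns\R$.
Let $K\subseteq\R$ be the field of standard parts of the elements of $F$ that are $O(1)$.
If such elements satisfy a nontrivial polynomial relation over $F_0$, then we can divide by a coefficient of largest absolute value and take standard parts.
This gives a nontrivial relation over $\Q$ among their standard parts.
So $K$ has transcendence degree at most $p$ over $\Q$, and is countable.

Every point of $\Cl f(E^n)$ is the standard part of $\ns f(x)$ for some $x\in(\ns E)^n$.
As $F$ is real closed and contains the $t_i$ and the entries of $x$, we have $\ns f(x)\in F$.
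Hence $\Cl f(E^n)\subseteq K$.
\end{proof}

\subsection*{Proof of Theorem~B}
A subset of $\R$ definable in $(\rbar,E_1,E_2,\dots)$ is definable in $(\rbar,E_1\cup\dots\cup E_H)^\#$ for some $H$.
By~\ref{countable} and~\ref{sparse}, it has interior or has countable closure.
Therefore $\Q$ is not definable, and neither is $\N$.
This proves~(1), and~(2) follows from~\ref{growth}. \qed

\section{Concluding remarks}\label{S:conc}

In~\cite[3.5]{HM}, a set $A\subseteq\R$ of positive Assouad dimension is shown to have a dense semialgebraic image $F(A^N)$, where $N$ and $F$ depend on $A$.
Section~\ref{S:prelude} shows that one rational function serves for all such $A$.

\begin{blank}
If $A\subseteq\R$ and $\Dim A>0$, then the quotients
\[
\frac{d_1d_2-d_3d_4}{d_5d_6-d_7d_8}\qquad(d_1,\dots,d_8\in A-A,\ d_5d_6\neq d_7d_8)
\]
are dense in $\R$.
\end{blank}

\begin{proof}
Let $m\in\N$ and $N=2^m$.
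Since $\Dim A>0$ and $\log M_m(L)=o(L)$, some affine image $A'\subseteq\I$ of a subset of $A$ meets more than $M_m(L)$ of the intervals $[w]$, $w\in\{0,1\}^L$, for some $L$.
Choose points $p_j,q,q'\in A'\times A'$ in the squares of an $m$-pattern, and put $\pi=\pi_{q,q'}$.
Then $\pi(p_j-p_0)/\pi(p_N-p_0)$ is a quotient of the stated form, and is within $2/N$ of $j/N$.
So the quotients are dense in $\I$.
They are also closed under negation and under taking reciprocals of nonzero elements.
\end{proof}

\begin{dblank}
If $\rr$ does not define $\N$, then every nonempty definable $E$ satisfies the bound of Theorem~A with $\ind\Cl E$ in place of $\ind E$.
Outside the open core the closure cannot be omitted: the set of real algebraic numbers is dense, has $\ind=0$, and does not define $\N$ over $\rbar$ (see the introduction of~\cite{HW}).
\end{dblank}

\begin{dblank}
The bound $H$ on the depth in~\ref{leading} is essential.
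The union of all the $E_h$ is again countable and compact, and by~\ref{growth} and Theorem~A$'$ it defines $\N$ over $\rbar$.
\end{dblank}

\subsection*{Open issues}
The sets in Theorem~B are countable, so they say nothing about Hausdorff measures.
Is there, for each $k$, a compact nowhere dense subset of $\R$ that does not define $\N$ over $\rbar$ and has positive Hausdorff measure for the gauge $r^{1/\log^{(k)}(1/r)}$?

Theorem~A covers all sets definable in $\rr^\circ$, but we have proved uniformity in parameters only for $\Dsig$ families.
The grid decompositions of~\cite{HW} may allow Theorem~C to be extended to all families definable in $\rr^\circ$.

\begin{thebibliography}{99}

\bibitem{FHM}
A. Fornasiero, P. Hieronymi and C. Miller,
\emph{A dichotomy for expansions of the real field},
Proc. Amer. Math. Soc. \textbf{141} (2013), 697--698.

\bibitem{FHOR}
J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson,
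\emph{On the Assouad dimension of self-similar sets with overlaps},
Adv. Math. \textbf{273} (2015), 188--214.

\bibitem{FKMS}
H. Friedman, K. Kurdyka, C. Miller and P. Speissegger,
\emph{Expansions of the real field by open sets: definability versus interpretability},
J. Symbolic Logic \textbf{75} (2010), 1311--1325.

\bibitem{FM}
H. Friedman and C. Miller,
\emph{Expansions of o-minimal structures by sparse sets},
Fund. Math. \textbf{167} (2001), 55--64.

\bibitem{FW}
H. Furstenberg and B. Weiss,
\emph{Markov processes and Ramsey theory for trees},
Combin. Probab. Comput. \textbf{12} (2003), 547--563.

\bibitem{HM}
P. Hieronymi and C. Miller,
\emph{Metric dimensions and tameness in expansions of the real field},
Trans. Amer. Math. Soc. \textbf{373} (2020), 849--874; arXiv:1510.00964.

\bibitem{HW}
P. Hieronymi and E. Walsberg,
\emph{A proof of Miller's conjecture},
preprint (2026), arXiv:2612.28259.

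\bibitem{PST}
J. Pach, J. Solymosi and G. Tardos,
\emph{Remarks on a Ramsey theory for trees},
Combinatorica \textbf{32} (2012), 473--482; arXiv:1107.5301.

\bibitem{YC}
Y. Yomdin and G. Comte,
\emph{Tame geometry with application in smooth analysis},
Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
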